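\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short proof that the set of Liouville numbers is null or
non-$\sigma$-finite for every translation invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Elekes and Keleti proved that no translation invariant Borel measure on $\RR$
is positive and $\sigma$-finite on the set of Liouville numbers or, more
generally, on a Lebesgue null $G_\delta$ set $B$ that is mapped into itself by
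a dense set of translations. We give a short proof of this theorem. By Fatou's
lemma and Baire's theorem such a measure would be positive on $B\cap(B+t)$ for
every $t$, while by Fubini's theorem it vanishes on this set for almost every
$t$. The proof needs no regularity of measures, no difference sets and no
construction of disjoint translates.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 28C10; Secondary 28A78, 54E52}
\footnotetext{Key Words: Liouville numbers, invariant measure, immeasurable
set, Baire category}}

\section*{Introduction}

A set of Lebesgue measure zero can often be measured by a finer translation
invariant measure. The middle-thirds Cantor set, for instance, has positive and
finite Hausdorff measure in its own dimension, and the union of its rational
translates has positive and $\sigma$-finite measure. R.~D.~Mauldin (see
\cite{Cs} and \cite{EK}) asked whether anything of this kind is true of the
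following classical set.

\begin{definition}
An irrational number $x$ is a \emph{Liouville number} if for each $n\geq 1$
there are integers $p$ and $q\geq 2$ with $|x-p/q|<q^{-n}$. We write $L$ for
the set of these numbers.
\end{definition}

\begin{question}[Mauldin]
Can a translation invariant Borel measure on $\RR$ be both positive and
$\sigma$-finite on $L$?
\end{question}

Elekes and Keleti \cite{EK} showed that it cannot. We use their terminology.

\begin{definition}
We call a nonempty Borel subset of $\RR$ \emph{immeasurable} if no translation
invariant Borel measure on $\RR$ is both positive and $\sigma$-finite on it.
\end{definition}

The purpose of this note is to give a simpler proof that $L$ is immeasurable
(Theorem \ref{Liou}), and of the general criterion from which this is deduced
in \cite{EK} (Theorem \ref{main}). The original proof places uncountably many
disjoint translates of a suitable compact set of positive measure inside the
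given set $B$. We show that it is enough to compare $B$ with a single translate
$B+t$.

The idea comes from Erd\H{o}s \cite{Er}, who wrote an arbitrary real number as
a sum of two Liouville numbers by intersecting two dense $G_\delta$ sets. We
apply his device to the set of translations that keep a probability measure
concentrated on $B$. Our use of Fubini's theorem is the same as in
\cite[Lemma 1.3 (i)]{EK}, and the open sets $G_n$ below are modelled on those
in the proof of \cite[Lemma 1.4]{EK}. No result of these papers is assumed. The
two proofs are compared in Section \ref{concl}.

The first immeasurable sets were found by Larman \cite{La} and Davies
\cite{Da}. For $L$, Bugeaud, Dodson and Kristensen \cite{BDK} ruled out
positive and finite measure in an interval, and Olsen and Renfro \cite{OR}
determined which Hausdorff measures vanish on $L$ and which are
non-$\sigma$-finite on it. M\'ath\'e \cite{Ma} later answered several questions
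left open in \cite{EK}. We are not aware of an earlier proof of Theorem
\ref{Liou} or Theorem \ref{main} other than the original one.

As in \cite{EK}, the domain of a \emph{Borel measure} may be any
$\sigma$-algebra that includes the Borel sets. In particular, the sets of
finite measure witnessing $\sigma$-finiteness need not be Borel. We write
$\lambda$ for Lebesgue measure and $\chi_A$ for the characteristic function of
$A$, and we put $A+t=\{a+t:a\in A\}$ and $t-A=\{t-a:a\in A\}$. We use three
textbook results: Fatou's lemma, Fubini's theorem for nonnegative functions and
$\sigma$-finite measures, and Baire's theorem that countably many dense open
subsets of $\RR$ have a common point.

\section{Liouville numbers}

Our goal is the following.

\begin{theorem}[Elekes--Keleti]\label{Liou}
No translation invariant Borel measure on $\RR$ is both positive and
$\sigma$-finite on $L$.
\end{theorem}

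The set $L$ is a nonempty Lebesgue null $G_\delta$ set, and it is invariant
under rational translations. (These classical facts are checked in Remark
\ref{facts}.) So Theorem \ref{Liou} is a special case of the next result.

\begin{theorem}[Elekes--Keleti]\label{main}
If $B\subset\RR$ is a nonempty $G_\delta$ set, $\lambda(B)=0$, and
$B+s\subset B$ for a dense set of $s\in\RR$, then $B$ is immeasurable.
\end{theorem}

We need one lemma.

\begin{lemma}\label{shift}
Let $B\subset\RR$ be a $G_\delta$ set with $B+s\subset B$ for a dense set of
$s\in\RR$, and let $\nu$ be a Borel probability measure with $\nu(B)=1$. Then
for every $t\in\RR$ some translate of $B\cap(B+t)$ has $\nu$-measure $1$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a translation invariant Borel measure $\mu$ is positive and
$\sigma$-finite on $B$. Fubini's theorem, applied to the Borel function
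$(x,t)\mapsto\chi_B(x-t)$ and the $\sigma$-finite measures $\mu|_B$ and
$\lambda$, gives
\[
\int_\RR \mu\bigl(B\cap(B+t)\bigr)\,d\lambda(t)
=\int_B\lambda(x-B)\,d\mu(x)=0.
\]
So for some $t$ the set $B\cap(B+t)$ is $\mu$-null, and then so are all its
translates.

Since $\mu$ is positive and $\sigma$-finite on $B$, there is a measurable
$S\subset B$ with $0<\mu(S)<\infty$. The probability measure
$\nu(A)=\mu(A\cap S)/\mu(S)$ satisfies $\nu(B)=1$ and vanishes on every
translate of $B\cap(B+t)$. This contradicts Lemma \ref{shift}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shift}]
Write $B=\bigcap_{n=1}^\infty U_n$ with open sets
$U_1\supset U_2\supset\cdots$, and put
\[
G_n=\{s\in\RR:\nu(U_n-s)>1-1/n\}.
\]
Each $G_n$ is dense, because $B+s\subset B$ implies $B\subset U_n-s$. It is
also open. Indeed, if $s_k\to s$, then
$\chi_{U_n-s}\leq\liminf_k\chi_{U_n-s_k}$ as $U_n$ is open, so
$\nu(U_n-s)\leq\liminf_k\nu(U_n-s_k)$ by Fatou's lemma.

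By Baire's theorem some $s$ lies in all the sets $G_n$ and $G_n+t$. Thus
$\nu(U_n-s)$ and $\nu(U_n+t-s)$ both exceed $1-1/n$ for every $n$. Letting
$n\to\infty$ gives $\nu(B-s)=\nu(B+t-s)=1$, and therefore
$\nu\bigl((B\cap(B+t))-s\bigr)=1$.
\end{proof}

\begin{remark}\label{facts}
For completeness we verify the properties of $L$ quoted above. Let $V_n$ be the
union of the intervals $(p/q-q^{-n},\,p/q+q^{-n})$ over all integers $p$ and
$q\geq 2$. Then $L$ is the intersection of the dense open sets $V_n$
($n\geq 1$) and $\RR\setminus\{r\}$ ($r\in\QQ$), so it is $G_\delta$ and
nonempty.

Let $x\in L$, $a\in\ZZ$, and let $b,n$ be positive integers. Take $m$ with
$2^{m-n}\geq b^n$, and then $p$ and $q\geq 2$ with $|x-p/q|<q^{-m}$. The
irrational number $x+a/b$ differs from $(bp+aq)/(bq)$ by less than
$q^{-m}\leq(bq)^{-n}$. Hence $L+a/b\subset L$.

Finally, for $n\geq 3$ only the intervals with $0\leq p\leq q$ meet $[0,1]$, so
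\[
\lambda(L\cap[0,1])\leq\sum_{q=2}^\infty 2(q+1)q^{-n}.
\]
The right-hand side tends to $0$ as $n\to\infty$, and periodicity gives
$\lambda(L)=0$.
\end{remark}

\begin{remark}
It is noted in \cite{EK} that Theorem \ref{main} extends to locally compact
abelian Polish groups. The proof above works in every locally compact Polish
group, abelian or not. Let $\lambda$ be a left Haar measure, let $\mu$ be left
invariant, and assume that $gB\subset B$ for a dense set of $g$. In the lemma
take $G_n=\{g:\nu(g^{-1}U_n)>1-1/n\}$. Given $h$, any common point $g$ of the
sets $G_n$ and $hG_n$ satisfies $\nu(g^{-1}(B\cap hB))=1$. Fubini's theorem now
reads
\[
\int\mu(B\cap hB)\,d\lambda(h)=\int_B\lambda(xB^{-1})\,d\mu(x),
\]
and this is $0$ since inversion preserves the sets of Haar measure zero.
\end{remark}

\section{Concluding remarks}\label{concl}

The proof of Theorem \ref{main} in \cite{EK} consists of five steps.
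\begin{enumerate}[(i)]
\item By Fubini's theorem, $\mu(B\cap(B+t))=0$ for almost every $t$.
\item Countably many translates of $B$, by a dense set of such $t$, are removed
from $B$. What remains has positive measure, and its difference set has empty
interior.
\item The inner regularity theorem, applied to the restriction of $\mu$ to a
set of finite measure, provides a compact set $C$ with the same two properties.
\item The translations that move $C$ into $B$ form a dense $G_\delta$ set.
\item A Cantor scheme inside this set, which avoids a translate of $C-C$ at
each splitting, produces continuum many disjoint translates of $C$ in $B$.
\end{enumerate}
Our proof keeps (i), of which it needs just one value of $t$, and it also
restricts $\mu$ to a set of finite measure. Lemma \ref{shift} is a version of
(iv) for measures, followed by the intersection argument of Erd\H{o}s. Step
(ii), the regularity theorem in (iii) and the recursive construction (v) are no
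longer needed.

The longer argument does give additional information, namely the family of
disjoint translates, which we do not construct. Such families are of
independent interest: Prokaj \cite{Pr} showed that a Borel probability measure
on $\RR$ is singular if and only if some set of full measure has continuum many
disjoint translates.

\begin{thebibliography}{9}

\bibitem{BDK} Y.~Bugeaud, M.~M.~Dodson and S.~Kristensen, Zero-infinity laws in
Diophantine approximation, \emph{Q. J. Math.} \textbf{56} (2005), 311--320.

\bibitem{Cs} M.~Cs\"ornyei (ed.), Open problems, \emph{Period. Math. Hungar.}
\textbf{37} (1998), 227--237.

\bibitem{Da} R.~O.~Davies, Sets which are null or non-sigma-finite for every
translation-invariant measure, \emph{Mathematika} \textbf{18} (1971), 161--162.

\bibitem{EK} M.~Elekes and T.~Keleti, Borel sets which are null or
non-$\sigma$-finite for every translation invariant measure, \emph{Adv. Math.}
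\textbf{201} (2006), 102--115. Statement numbers refer to arXiv:1109.5309.

\bibitem{Er} P.~Erd\H{o}s, Representations of real numbers as sums and products
of Liouville numbers, \emph{Michigan Math. J.} \textbf{9} (1962), 59--60.

\bibitem{La} D.~G.~Larman, The approximation of $G_\delta$-sets, in measure, by
$F_\sigma$-sets, \emph{Proc. Cambridge Philos. Soc.} \textbf{61} (1965),
105--107.

\bibitem{Ma} A.~M\'ath\'e, Measuring sets with translation invariant Borel
measures, arXiv:1504.02765.

\bibitem{OR} L.~Olsen and D.~L.~Renfro, On the exact Hausdorff dimension of the
set of Liouville numbers. II, \emph{Manuscripta Math.} \textbf{119} (2006),
217--224.

\bibitem{Pr} V.~Prokaj, A characterization of singular measures, \emph{Real
Anal. Exchange} \textbf{29} (2003/04), 805--812.

\end{thebibliography}

\end{document}
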